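# NO ARBITRAGE WITHOUT MARTINGALE MEASURES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Jarrow, Protter and Sayit that a bounded perturbation of a suitable continuous semimartingale has no arbitrage when trades are separated by a minimal waiting time. The proof writes down one explicit portfolio and uses no tool beyond Itô's formula. It also shows that the hypothesis of no free lunch with vanishing risk can be weakened to plain absence of arbitrage.

**1. Introduction.** In 1994, Delbaen and Schachermayer [6] proved that a locally bounded semimartingale has "No Free Lunch With Vanishing Risk" (NFLVR) exactly when it has an equivalent local martingale measure. Fractional Brownian motion lies outside this theory, and Rogers [12] constructed an arbitrage for it in 1997. Cheridito [4] later showed that such arbitrages disappear if the investor must wait a fixed time between trades. In 2009, Jarrow, Protter and Sayit [9] found a large class of processes with the same property, obtained by adding an arbitrary bounded process to a sufficiently volatile continuous semimartingale.

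The proof in [9] has four parts. The fundamental theorem of [6] turns the semimartingale into a local martingale. The Dambis–Dubins–Schwarz theorem turns the local martingale into a Brownian motion. The strong Markov property gives a support estimate for Brownian increments between stopping times. Finally, a case analysis reduces a general strategy to a single trade.

Later work has mainly widened the setting. Bayraktar and Sayit [1] and Bender [2] studied simple strategies with no waiting time. Sayit [13] gave a multi-asset "conditional up and down" criterion; we know that paper only through its abstract and the account in [7]. Bender, Sottinen and Valkeila [3] deduced absence of arbitrage from conditional full support, a property established for classes of Itô processes in [10] and [8]. We have not found the argument below in this literature.

Our idea is to turn an arbitrage for the perturbed price directly into an admissible arbitrage for the unperturbed one. If the last trade of the first arbitrage is nonzero, then an increment of the semimartingale is bounded on one side. A certain stochastic exponential is then sure to lose half its value, so we sell it short. Buying a second exponential keeps our losses bounded. No change of measure, change of time, Brownian motion or expectation appears in the proof.

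We need two definitions to state the theorem. Throughout, $\mathbb F=(\mathcal F_t)_{t\ge0}$ is the underlying filtration.

DEFINITION 1 (Cheridito class). The class $\Pi(\mathbb F)$ consists of the strategies
$$H=g_01_{\{0\}}+\sum_{j=1}^{n-1}g_j1_{(\tau_j,\tau_{j+1}]},\qquad n\ge2,$$
where $g_0$ is a constant, the $\tau_j$ are bounded stopping times, each $g_j$ is a real $\mathcal F_{\tau_j}$ measurable random variable, and $\tau_{j+1}\ge\tau_j+h$ for all $j$ and some constant $h>0$. The gain of $H$ for a price process $Y$ is
$$(H\cdot Y)_\infty=\sum_{j=1}^{n-1}g_j(Y_{\tau_{j+1}}-Y_{\tau_j}).$$
We say that $Y$ has *no arbitrage in* $\Pi(\mathbb F)$ if every such gain that is a.s. nonnegative is a.s. zero.

DEFINITION 2. Let $S$ be a semimartingale. A predictable $S$-integrable process $\theta$ with $\theta_0=0$ is *admissible* if $\theta\cdot S$ is bounded below by a constant. We say that $S$ satisfies *NA* if, whenever $\theta$ is admissible and $(\theta\cdot S)_\infty$ exists and is a.s. nonnegative, this limit is a.s. zero.

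NFLVR contains NA by definition. Indeed, let $\mathcal C$ be the cone of bounded random variables dominated by the terminal gain of an admissible integrand. NFLVR says that the $L^\infty$ closure of $\mathcal C$ meets $L^\infty_+$ only in $0$, and a nonnegative terminal gain $f$ has $f\wedge1\in\mathcal C\cap L^\infty_+$.

THEOREM 1. *Let $S$ be a continuous semimartingale satisfying NFLVR, or merely NA. Suppose that $[S,S]_t$ is bounded for each $t$, and that there are nonrandom numbers $\delta(h)>0$ such that*
$$(*)\qquad [S,S]_{t+h}-[S,S]_t\ge\delta(h)\qquad\text{for all }t\ge0,\ h>0.$$
*Let $V$ be an adapted càdlàg process that is bounded on $[0,T]$ for each finite $T$. Then $Y=S+V$ has no arbitrage in $\Pi(\mathbb F)$.*

With NFLVR as the hypothesis, this is Theorem 1 of [9]. As there, "bounded" means bounded by a nonrandom constant, while the positions $g_j$ need not be bounded or integrable.

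Section 2 contains the whole proof. Section 3 illustrates the portfolio and shows that the weaker hypothesis covers new cases.

**2. Theorems.** We work on a filtered probability space $(\Omega,\mathcal F,P,\mathbb F)$ satisfying the usual hypotheses. The one fact we quote is the following case of Itô's formula ([11], Chapter II). If $X$ is a continuous semimartingale with $X_0=0$ and $\mu$ is real, then
$$(1)\qquad E=\exp\bigl(\mu X-\tfrac12\mu^2[X,X]\bigr)\quad\text{satisfies}\quad E_t=1+\mu\int_0^tE_s\,dX_s.$$
We begin with a lemma about a single trade.

LEMMA 1. *Let $S$ be a continuous semimartingale satisfying NA. Let $\sigma\le\tau$ be bounded stopping times with*
$$\delta\le[S,S]_\tau-[S,S]_\sigma\le K\quad\text{a.s.}$$
*for constants $\delta,K>0$. Let $\xi$ be $\mathcal F_\sigma$ measurable with values in $\{-1,0,1\}$. If $\xi(S_\tau-S_\sigma)\ge-C$ a.s. for a constant $C$, then $\xi=0$ a.s.*

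PROOF. Put $X_t=\xi(S_{t\wedge\tau}-S_{t\wedge\sigma})$. Then $[X,X]\le K$, and $[X,X]_\tau\ge\delta$ on $\{\xi\ne0\}$. Choose $\lambda>0$ so large that $\exp(\lambda C-\frac12\lambda^2\delta)<\frac12$, and define
$$Z=e^{-\lambda X-\frac12\lambda^2[X,X]},\qquad U=e^{-2\lambda X-2\lambda^2[X,X]},\qquad W=1-2Z+U.$$
By (1), $W=\theta\cdot S$ for the predictable, locally bounded integrand $\theta=2\lambda(Z-U)\,\xi1_{(\sigma,\tau]}$.

Let $a=e^{\lambda^2K}$. Since $U=e^{-\lambda^2[X,X]}Z^2\ge Z^2/a$, at all times
$$W\ge1-2Z+\frac{Z^2}{a}=1-a+\frac{(Z-a)^2}{a}\ge1-a.$$
Thus $\theta$ is admissible.

On $\{\xi=0\}$ we have $W\equiv0$. On $\{\xi\ne0\}$ we have $Z_\tau\le\exp(\lambda C-\frac12\lambda^2\delta)<\frac12$, and therefore $W_\infty=W_\tau>0$. NA now gives $P(\xi\ne0)=0$. □

PROOF OF THEOREM 1. Let $H\in\Pi(\mathbb F)$ have waiting time $h$ and a.s. nonnegative gain. Write $(g,\sigma,\tau)=(g_{n-1},\tau_{n-1},\tau_n)$ for its last trade, so that
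$$(2)\qquad G+g(Y_\tau-Y_\sigma)\ge0\quad\text{a.s.},$$
where $G$, the gain from the earlier trades, is finite and $\mathcal F_\sigma$ measurable. Choose constants $T,K,b$ with $\tau\le T$, $[S,S]_T\le K$ and $|V|\le b$ on $[0,T]$. By continuity, $(*)$ holds a.s. for all $t$ at once, so
$$\delta(h)\le[S,S]_\tau-[S,S]_\sigma\le K.$$

For $m=1,2,\dots$, let $\xi_m=\operatorname{sign}(g)1_{\{G\le m|g|\}}$, where $\operatorname{sign}(0)=0$. On $\{\xi_m\ne0\}$, dividing (2) by $|g|$ gives $\xi_m(Y_\tau-Y_\sigma)\ge-m$. Hence
$$\xi_m(S_\tau-S_\sigma)\ge-m-2b\quad\text{a.s.},$$
and Lemma 1 shows that $\xi_m=0$ a.s. Since $\xi_m\to\operatorname{sign}(g)$, we get $g=0$ a.s.

We may therefore delete the last trade without changing the gain. Repeating the argument gives $g_{n-1}=\dots=g_1=0$ a.s., so the gain is zero. □

The same proof gives a stronger conclusion.

COROLLARY 1. *Under the hypotheses of Theorem 1, if $H\in\Pi(\mathbb F)$ and $(H\cdot Y)_\infty\ge-c$ a.s. for a constant $c$, then $g_1=\dots=g_{n-1}=0$ a.s.*

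PROOF. Replace $G$ by $G+c$ in (2) and in the definition of $\xi_m$. □

REMARK 1. The ingredients of the proof have familiar sources. Isolating one trading period is a standard device from discrete time, and versions of it appear in Lemma 1 of [9] and in [2]. When the quadratic variation vanishes, $W$ reduces to the square $(1-e^{-\lambda X})^2$. This is the form of the arbitrages found for fractional Brownian motion by Shiryaev [14] and by Dasgupta and Kallianpur [5]. Our $W$ is that square with an Itô correction in each exponential. Replacing a probabilistic estimate by an explicit trading strategy is in the spirit of Vovk [15].

REMARK 2. If an equivalent local martingale measure is available, Lemma 1 also follows from the classical exponential martingale argument. Under that measure $Z$ is a martingale by Novikov's criterion. But $Z_\tau\le1=Z_0$, with strict inequality on $\{\xi\ne0\}$, so this event is null. The identity $Z^2=e^{\lambda^2[X,X]}U$ is the usual way to bound the second moment of $Z$. Using it path by path is what lets us dispense with both Novikov's criterion and the fundamental theorem of [6].

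**3. Examples.** Neither example is needed for the proof.

EXAMPLE 1. Let $S$ be a Brownian bridge from $0$ to $0$ on $[0,1]$, continued by an independent Brownian motion, and let $V_t=t$. Then $[S,S]_t=t$, and holding one share of $Y=S+V$ over $(0,1]$ earns exactly $1$. By Theorem 1, $S$ must violate NA.

The proof of Lemma 1 exhibits the violation. Taking $\sigma=0$, $\tau=1$, $\xi=1$, $C=0$ and $\lambda=2$, we obtain the wealth process
$$W_t=1-2e^{-2S_t-2t}+e^{-4S_t-8t},\qquad 0\le t\le1.$$
It starts at $0$, never falls below $1-e^4$, and ends at $1-2e^{-2}+e^{-8}>0$.

EXAMPLE 2. On $C[0,\infty)$, let $P_0$ be Wiener measure, let $P_1$ be the law of the process $S$ of Example 1, and put $P=\frac12(P_0+P_1)$. Now let $S$ denote the coordinate process, and let $\mathbb F$ be the usual $P$ augmentation of its filtration. Under both $P_0$ and $P_1$, and hence under $P$, the process $S$ is a continuous semimartingale with $[S,S]_t=t$.

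There is no equivalent local martingale measure. By Lévy's theorem, $S$ would be a Brownian motion under such a measure, whereas $P(S_1=0)=\frac12$.

Nevertheless, $S$ satisfies NA. Let $\theta$ be admissible, and suppose that $N=\theta\cdot S$ has $N_\infty\ge0$. Under $P_0\ll P$, the process $N$ is a local martingale bounded below, and hence a supermartingale. Since $N_0=0\le N_\infty$, it vanishes $P_0$-a.s. For $t<1$ the measures $P$ and $P_0$ are equivalent on $\mathcal F_t$, so by continuity $N=0$ on $[0,1]$, $P$-a.s. After time $1$, $S$ is a Brownian motion under $P$, and the same supermartingale argument gives $N_\infty=0$.

Theorem 1 therefore applies to $S+V$ for every adapted càdlàg $V$ that is bounded on compact time intervals, although the first step of the proof in [9] is unavailable.

## REFERENCES

[1] BAYRAKTAR, E. and SAYIT, H. (2010). No arbitrage conditions for simple trading strategies. *Ann. Finance* **6** 147–156.

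[2] BENDER, C. (2012). Simple arbitrage. *Ann. Appl. Probab.* **22** 2067–2085.

[3] BENDER, C., SOTTINEN, T. and VALKEILA, E. (2011). Fractional processes as models in stochastic finance. In *Advanced Mathematical Methods for Finance*. Springer, Heidelberg. arXiv:1004.3106.

[4] CHERIDITO, P. (2003). Arbitrage in fractional Brownian motion models. *Finance Stoch.* **7** 533–553.

[5] DASGUPTA, A. and KALLIANPUR, G. (2000). Arbitrage opportunities for a class of Gladyshev processes. *Appl. Math. Optim.* **41** 377–385.

[6] DELBAEN, F. and SCHACHERMAYER, W. (1994). A general version of the fundamental theorem of asset pricing. *Math. Ann.* **300** 463–520.

[7] HAYASHI, T. and KOIKE, Y. (2017). No arbitrage and lead-lag relationships. arXiv:1712.09854.

[8] HERCZEGH, A., PROKAJ, V. and RÁSONYI, M. (2013). Diversity and no arbitrage. arXiv:1301.4173.

[9] JARROW, R. A., PROTTER, P. and SAYIT, H. (2009). No arbitrage without semimartingales. *Ann. Appl. Probab.* **19** 596–616.

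[10] PAKKANEN, M. S. (2010). Stochastic integrals and conditional full support. *J. Appl. Probab.* **47** 650–667.

[11] PROTTER, P. (2005). *Stochastic Integration and Differential Equations*, 2nd ed., Version 2.1. Springer, Heidelberg.

[12] ROGERS, L. C. G. (1997). Arbitrage with fractional Brownian motion. *Math. Finance* **7** 95–105.

[13] SAYIT, H. (2013). Absence of arbitrage in a general framework. *Ann. Finance* **9** 611–624.

[14] SHIRYAEV, A. N. (1998). On arbitrage and replication for fractal models. Research report, MaPhySto, Univ. Aarhus.

[15] VOVK, V. (2012). Continuous-time trading and the emergence of probability. *Finance Stoch.* **16** 561–609.
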